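\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Lower Bound for the Exponent of Class Groups:\\ CM Fields of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CM field is a totally imaginary quadratic extension of a totally real number field. We prove that only finitely many CM fields, in all degrees together, have a class group of given exponent. This answers a question of Louboutin and Okazaki without assuming GRH, using instead the recent zero-free half-plane for Dedekind zeta functions. More precisely, for fixed $e$ the classes killed by $e$ have index at least $\exp((\log\Delta)^{1-o(1)})$, where $\Delta$ is the absolute discriminant, uniformly in the degree. The power of $\log\Delta$ here is best possible.
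\end{abstract}

\section{Introduction}
The subject of this paper is the following conjecture.

\begin{conjecture}[Exponent Conjecture]\label{conj}
For every integer $e\ge1$, there are only finitely many CM fields $K$ whose class group $\Cl_K$ has exponent $e$.
\end{conjecture}

The question was raised by Louboutin and Okazaki \cite{LO03}. The degree of $K$ is not fixed, so the case $e=1$ is already Stark's conjecture \cite{Sta74} that finitely many CM fields have class number one.

For imaginary quadratic fields, finiteness was proved by Chowla \cite{Cho34} for $e=2$, by Boyd--Kisilevsky \cite{BK72} and Weinberger \cite{Wei73} for $e=3$, and by Heath-Brown \cite{HB08} for $e=5$. Assuming GRH, \cite{BK72,Wei73} show that the exponent is $\gg\log\Delta/\log\log\Delta$, where $\Delta$ is the absolute discriminant, and \cite{LO03} extends this to CM fields of any fixed degree. Amoroso and Dvornicich \cite{AD03} proved the whole of Conjecture \ref{conj} under GRH, by bringing in the height bound of Amoroso and David \cite{AD99}.

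In these conditional results, GRH serves to produce small split primes. Recently a zero-free half-plane was established for Dirichlet $L$-functions \cite{OAI26}, and then for all Dedekind zeta functions \cite{CT26,Liu26}. It supplies primes of comparable size. We use it to prove the following theorem.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} is true. Moreover, let $0<\epsilon<1/2$ and let $K$ be a CM field whose absolute discriminant $\Delta$ is sufficiently large in terms of $\epsilon$ alone. Then the proportion of classes in $\Cl_K$ of order at most $(\log\Delta)^{1/2-\epsilon}$ is at most $\exp(-(\log\Delta)^{\epsilon})$.
\end{theorem}

Theorem \ref{thm:main} comes from a single inequality. Let $K^+$ be the maximal totally real subfield of $K$, and let $C_K$ be the cokernel of $\Cl_{K^+}\to\Cl_K$.

\begin{theorem}\label{thm:index}
For every $\epsilon>0$ there is an effective constant $c(\epsilon)>0$ such that every CM field $K$ and every integer $e\ge1$ satisfy
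$$e^2\,\log\big(2\,|eC_K|\log\Delta\big)\ \ge\ c(\epsilon)\,(\log\Delta)^{1-\epsilon}.$$
\end{theorem}

Since $[\Cl_K:\Cl_K[e]]=|e\Cl_K|\ge|eC_K|$, for fixed $e$ we get
\begin{equation}\label{eqn:fixed-e}
[\Cl_K:\Cl_K[e]]\ \ge\ \exp\big((\log\Delta)^{1-o(1)}\big)
\end{equation}
as $\Delta\to\infty$ through all CM fields. The power of $\log \Delta$ cannot be raised above $1$, because $\log|\Cl_K|\ll\log\Delta$ uniformly in the degree.

\begin{remark}
The removal of GRH is due to the zero-free half-plane, which we quote from the preprints \cite{CT26,Liu26} as Lemma \ref{lem:qrh}. With that input, the method of \cite{AD03} already gives the finiteness statement and an exponent of size $(\log\Delta)^{1/2-\epsilon}$. The additional result here is Theorem \ref{thm:index}, which we have not seen in the literature even under GRH.
\end{remark}

Write $d=[K:\Q]$ and $B=|eC_K|$. The proof has three steps.
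\begin{itemize}
\item A prime ideal $\fp$ whose class is killed by $e$ gives an element $\alpha(\fp)$ with all conjugates on the unit circle and with denominator dividing $\bar\fp^{\,e}$. This construction is taken from \cite{LO03,AD03}. Small primes and heights are also the basis of the torsion bounds of Ellenberg and Venkatesh \cite{EV07}.
\item Many multiplicatively independent elements of small height force $d$ to be small in terms of $e\log(2B\log\Delta)$. Here we follow \cite{AD03}.
\item It remains to bound $\Delta$. The usual choice of basis $1,\alpha,\dots,\alpha^{d-1}$ gives a bound for $\log\Delta$ containing the product $d\log B$, which would lead to the power $1/2$ in (\ref{eqn:fixed-e}). Instead we choose about $\log_2 d$ primes whose elements are congruent to $u,u^2,u^4,\dots$ modulo an auxiliary prime $\ell$, where $u$ generates $\OK/\ell\OK$. Their squarefree products contain a basis of $K$. Up to logarithmic factors, the product $d\log B$ is then replaced by the sum $d+\log B$.
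\end{itemize}

Section \ref{sec:algebraic} contains the algebraic lemmas, and section \ref{sec:analytic} produces primes in ray classes. In section \ref{sec:degree} we bound the degree, and in section \ref{sec:disc} we bound the discriminant. The two bounds are combined in section \ref{sec:final}.

\section{Notations}
\noindent
$K$, $K^+$: a CM field and its maximal totally real subfield\\
$d$, $\Delta$: the degree of $K$ over $\Q$ and the absolute value of its discriminant\\
$L$: the number $\log\Delta$; by Minkowski's bound, $L>1$ and $d\ll L$\\
$\bar x$, $\bar\fa$: the image of an element or an ideal under the non-trivial automorphism of $K/K^+$\\
$\mu_K$: the group of roots of unity in $K$\\
$\Nm\fa$: the absolute norm of an ideal\\
$C_K$: the cokernel of $\Cl_{K^+}\to\Cl_K$, written additively\\
$e$: an arbitrary positive integer\\
$B$: the number $|eC_K|=[C_K:C_K[e]]$\\
$I_\fm$: the group of fractional ideals of $K$ prime to the integral ideal $\fm$\\
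$P_\fm$: the subgroup of $I_\fm$ of ideals $(\beta)$ with $\beta\equiv1 \bmod^{\times}\fm$\\
$h(\alpha)$: the absolute logarithmic Weil height\\

\noindent A prime $\fp$ of $K$ above $p$ has \emph{local degree one} if $K_\fp=\Q_p$. Such a prime is split over $K^+$, so $\fp\ne\bar\fp$. Congruences modulo a prime number $\ell$ are taken in $\OK\otimes\Z_{(\ell)}$. Implied constants are effective, and absolute unless a subscript is shown. In particular they never depend on $d$ or $e$.

\section{Algebraic Theory}\label{sec:algebraic}
We first attach an element of absolute value one to each ideal whose class is killed by $e$, and show that its residue modulo $\ell$ is determined by a ray class. We then give the two lemmas that turn such elements into a discriminant bound.

\subsection{Elements of Absolute Value One}

\begin{lemma}\label{lem:alpha}
Let $\fa$ be a fractional ideal with class in $C_K[e]$. There is an element $\alpha=\alpha(\fa)\in K^\times$, unique up to $\mu_K$, such that
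$$(\alpha)=(\fa/\bar\fa)^e\qquad\text{and}\qquad|\sigma(\alpha)|=1\ \text{ for every }\sigma:K\to\C.$$
If $\fa$ is integral, then $\alpha\in\bar\fa^{-e}$ and $h(\alpha)\le\frac ed\log\Nm\fa$.
\end{lemma}
\begin{proof}
Write $\fa^e=\gamma\,\mathfrak b\OK$ with $\gamma\in K^\times$ and $\mathfrak b$ a fractional ideal of $K^+$. Put $\alpha=\gamma/\bar\gamma$. This generates the required ideal. Since $K$ is CM, $\sigma(\bar\gamma)$ is the complex conjugate of $\sigma(\gamma)$ for every $\sigma$, so $|\sigma(\alpha)|=1$. The quotient of two such elements is a unit with all conjugates on the unit circle, hence a root of unity by Kronecker's theorem.

If $\fa$ is integral, the denominator of $\alpha$ divides $\bar\fa^e$. The archimedean places contribute nothing to $h(\alpha)$, which gives the height bound.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $\ell$ be a prime number. There is a subgroup $H$ with $P_{(\ell)}\subset H\subset I_{(\ell)}$ and $[I_{(\ell)}:H]\le B\ell^d$ that has the following property. If $\beta\in\OK$ is prime to $\ell$ and $\fa\in(\beta)H$, then the class of $\fa$ lies in $C_K[e]$, and $\alpha(\fa)$ can be chosen so that
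$$\alpha(\fa)\equiv(\beta/\bar\beta)^e \pmod \ell.$$
\end{lemma}
\begin{proof}
Let $J\subset I_{(\ell)}$ be the inverse image of $C_K[e]$. It has index $B$, since $I_{(\ell)}$ maps onto $C_K$. For $\fa\in J$, both $\fa$ and $\bar\fa$ are prime to $\ell$, so $\alpha(\fa)$ is a unit at every prime above $\ell$. By the uniqueness in Lemma \ref{lem:alpha}, reducing $\alpha(\fa)$ defines a homomorphism
$$\phi:J\longrightarrow(\OK/\ell\OK)^\times/\,\mathrm{im}(\mu_K).$$
It sends a principal ideal $(\beta)\in I_{(\ell)}$ to the class of $(\beta/\bar\beta)^e$. If $\beta\equiv1\pmod\ell$, then also $\bar\beta\equiv1\pmod\ell$, so $\phi$ is trivial on $P_{(\ell)}$.

Take $H=\ker\phi$. Its index in $J$ is at most $\ell^d$. For $\fa\in(\beta)H$ we have $\fa\in J$ and $\phi(\fa)=\phi((\beta))$. The congruence therefore holds after multiplying $\alpha(\fa)$ by a root of unity.
\end{proof}

\subsection{Bases and the Discriminant}

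\begin{lemma}\label{lem:generator}
Let $\ell>ed^2$ be a prime number not dividing $\Delta$. There is $\beta\in\OK$ prime to $\ell$ such that, with $u=(\beta/\bar\beta)^e$, the residues of $1,u,\dots,u^{d-1}$ form an $\F_\ell$-basis of $\OK/\ell\OK$.
\end{lemma}
\begin{proof}
Put $A=\OK/\ell\OK$. As $\ell$ is unramified, the $d$ embeddings of $K$ in $\overline{\Q}_\ell$ reduce to $d$ distinct homomorphisms $\sigma:A\to\overline{\F}_\ell$. These form a system of linear coordinates $X_\sigma$ on $A\otimes\overline{\F}_\ell$. Define $\bar\sigma(x)=\sigma(\bar x)$. Then $\bar\sigma\ne\sigma$, because the corresponding embeddings differ.

For $\sigma\ne\tau$, the variable $X_\sigma$ does not occur in $X_{\bar\sigma}X_\tau$. Hence the polynomial
$$F=\prod_\sigma X_\sigma\cdot\prod_{\{\sigma,\tau\}}\Big((X_\sigma X_{\bar\tau})^e-(X_{\bar\sigma}X_\tau)^e\Big)$$
is non-zero, where the second product has one factor for each unordered pair of distinct homomorphisms. Its degree is
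$$d+ed(d-1)\le ed^2<\ell.$$
Express $F$ in the coordinates given by an $\F_\ell$-basis of $A$. A non-zero polynomial over $\overline{\F}_\ell$ of degree less than $\ell$ cannot vanish on all of $\F_\ell^d$. So $F(\beta)\neq0$ for some $\beta\in\OK$.

The first product shows that $\beta$ is prime to $\ell$. The second shows that the $d$ values $\sigma(u)$ are distinct. Thus the Vandermonde matrix $(\sigma(u)^j)_{\sigma,\,0\le j<d}$ is invertible, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:hadamard}
Let $\fd$ be a non-zero integral ideal. Suppose that $\omega_0,\dots,\omega_{d-1}\in\fd^{-1}$ are linearly independent over $\Q$ and have all their conjugates on the unit circle. Then
$$\Delta\le d^{\,d}(\Nm\fd)^2.$$
\end{lemma}
\begin{proof}
The $\omega_j$ span a sublattice of finite index in $\fd^{-1}$, so $|\det(\sigma(\omega_j))|^2\ge\Delta/(\Nm\fd)^2$. All entries of this $d\times d$ matrix have absolute value one. By Hadamard's inequality, $|\det(\sigma(\omega_j))|^2\le d^{\,d}$.
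\end{proof}

\section{Analytic Theory}\label{sec:analytic}
We now state the zero-free half-plane and derive the existence of small primes in ray classes. The value $31/32$ is unimportant. What we need is a constant less than $1$ that is the same for all number fields.

\begin{lemma}[\cite{CT26}, see also \cite{Liu26}]\label{lem:qrh}
For every number field $E$, the Dedekind zeta function $\zeta_E(s)$ has no zeros with $\mathrm{Re}(s)>31/32$.
\end{lemma}

The same then holds for $L(s,\chi)$ when $\chi$ is a primitive Hecke character of finite order. Indeed, the zeta function of the class field of $\chi$ is the product of $L(s,\chi)$ with other Hecke $L$-functions. All of them are holomorphic away from $s=1$, and none vanishes at $s=1$.

The next lemma follows by a standard argument. We give the proof because the uniformity in $d$ is essential.

\begin{lemma}\label{lem:primes}
There is an absolute constant $C_0$ with the following property. Let $\fm$ be a non-zero integral ideal of $K$, let $G$ be a quotient of $I_\fm/P_\fm$, and put $Q=\log(\Delta\Nm\fm)$. If
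$$y\ge C_0\,(|G|\,Q)^{64},$$
then every element of $G$ is the class of at least $\sqrt y$ primes $\fp\nmid\fm$ of local degree one with $\Nm\fp\le y$.
\end{lemma}
\begin{proof}
We identify each character $\chi$ of $G$ with the associated primitive Hecke character. Put $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise. Let $63/64\le\mathrm{Re}(s)\le2$ and $t=\mathrm{Im}(s)$. By \cite[Lemmas 5.4 and 5.6]{LO77} and $d\ll Q$,
$$\frac{L'}{L}(s,\chi)+\frac{\delta_\chi}{s-1}=\sum_{|\mathrm{Im}(\rho)-t|\le1}\frac1{s-\rho}+O\big(Q\log(|t|+2)\big).$$
The sum is over non-trivial zeros and has $O(Q\log(|t|+2))$ terms. By Lemma \ref{lem:qrh}, each term has absolute value at most $64$. So the left side is $O(Q\log(|t|+2))$.

With $\Lambda$ the von Mangoldt function on ideals, moving the contour to $\mathrm{Re}(s)=63/64$ gives
\begin{equation}\label{eqn:pnt}
\sum_{\Nm\fa\le y}\Lambda(\fa)\chi(\fa)\Big(1-\frac{\Nm\fa}y\Big)
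=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\chi)\frac{y^s\,ds}{s(s+1)}
=\frac{\delta_\chi y}2+O(Qy^{63/64}).
\end{equation}

Proper prime powers, and primes of residue degree at least two, lie above rational primes $p\le\sqrt y$. Each such $p$ contributes $O(d\log y)$ to (\ref{eqn:pnt}). There are $O(Q)$ primes dividing $\fm$ or the different of $K$, and each contributes $O(\log y)$. All these terms can be absorbed in the error.

By orthogonality of characters, for every $g\in G$ we get
$$\sum_{\fp}\log\Nm\fp\,\Big(1-\frac{\Nm\fp}y\Big)=\frac y{2|G|}+O(Qy^{63/64}),$$
where $\fp\nmid\fm$ runs over the primes of local degree one with class $g$ and norm at most $y$. When $C_0$ is large, the right side is at least $y/(4|G|)\ge y^{63/64}/4$. The number of terms is then at least $y^{63/64}/(4\log y)\ge\sqrt y$.
\end{proof}

\section{Amoroso--Dvornicich Revisited}\label{sec:degree}
In this section we run the argument of \cite{AD03} with the primes restricted to $C_K[e]$, keeping track of the index $B$. It rests on the following theorem of Amoroso and David. An explicit version is given in \cite{AV12}.

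\begin{lemma}[\cite{AD99}]\label{lem:AD}
For every $m\ge1$ there are effective constants $c_m,\kappa_m>0$ with the following property. If $\alpha_1,\dots,\alpha_m$ are multiplicatively independent elements of a number field of degree $d$, then
$$h(\alpha_1)\cdots h(\alpha_m)\ge\frac{c_m}{d\,(\log 3d)^{\kappa_m}}.$$
\end{lemma}

\begin{theorem}[Bound for the Degree]\label{thm:degree}
For every $\epsilon>0$, every CM field $K$ and every $e\ge1$, we have
$$d^{1-\epsilon}\ll_\epsilon e\log(2BL).$$
\end{theorem}
\begin{proof}
Fix an integer $m>2/\epsilon$. Apply Lemma \ref{lem:primes} to the identity element of $G=C_K/C_K[e]$, with $\fm=\OK$ and
$$y=\max(C_0,4m^2)\,(BL)^{64}.$$
We obtain at least $2m$ primes of local degree one, with norm at most $y$ and class in $C_K[e]$. Among them we can choose $\fp_1,\dots,\fp_m$ so that the $2m$ primes $\fp_i,\bar\fp_i$ are distinct.

Let $\alpha_i=\alpha(\fp_i)$. The valuation of $\alpha_i$ at $\fp_j$ is $e$ if $i=j$ and $0$ otherwise, so the $\alpha_i$ are multiplicatively independent. By Lemmas \ref{lem:alpha} and \ref{lem:AD},
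$$\Big(\frac{e\log y}d\Big)^m\ge\frac{c_m}{d\,(\log3d)^{\kappa_m}}.$$
Taking $m$-th roots gives $e\log y\gg_\epsilon d^{1-\epsilon}$. Finally, $\log y\ll_\epsilon\log(2BL)$.
\end{proof}

\section{Bound for the Discriminant}\label{sec:disc}
We now build a basis of $K$ with a small common denominator. Prescribing a residue modulo $\ell$ increases the logarithm of the norm of each prime by $O(d\log\ell)$. In return we need only about $\log_2 d$ primes, and each $\alpha(\fp)$ occurs in a basis element at most once.

\begin{theorem}[Bound for the Discriminant]\label{thm:disc}
For every CM field $K$ and every $e\ge1$, we have
$$L\ll e\,(\log d)\,\big(\log B+d\log(2eL)\big).$$
\end{theorem}
\begin{proof}
For large $x$, the product of the primes in $(x,2x]$ exceeds $\exp(x/2)$. Taking $x$ to be a large absolute multiple of $ed^2+L$, we find a prime $\ell\nmid\Delta$ with
$$ed^2<\ell\ll ed^2+L.$$
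Since $d\ll L$, we have $\log\ell\ll\log(2eL)$.

Let $H$ be as in Lemma \ref{lem:ray}, and let $\beta$ and $u=(\beta/\bar\beta)^e$ be as in Lemma \ref{lem:generator}. We apply Lemma \ref{lem:primes} with $\fm=(\ell)$, $G=I_{(\ell)}/H$ and
$$y=C_0\big(B\ell^d(L+d\log\ell)\big)^{64}.$$
This choice satisfies
\begin{equation}\label{eqn:y}
\log y\ll\log B+d\log(2eL).
\end{equation}

Put $r=\lceil\log_2d\rceil$. For each $0\le i<r$ there is a prime $\fp_i\in(\beta^{2^i})H$ with $\Nm\fp_i\le y$. By Lemma \ref{lem:ray} we can choose $\alpha_i=\alpha(\fp_i)$ so that
$$\alpha_i\equiv u^{2^i}\pmod\ell.$$
For $0\le j<d$, write $j=\sum_{i<r}j_i2^i$ with $j_i\in\{0,1\}$, and define
$$\omega_j=\prod_{i<r}\alpha_i^{\,j_i},\qquad\qquad\fd=\prod_{i<r}\bar\fp_i^{\,e}.$$
By Lemma \ref{lem:alpha}, every $\omega_j$ lies in $\fd^{-1}$ and has all its conjugates on the unit circle.

We also have $\omega_j\equiv u^j\pmod\ell$. A non-trivial rational relation among the $\omega_j$ could be scaled to have coprime integer coefficients. It would then reduce to a non-trivial relation among $1,u,\dots,u^{d-1}$ modulo $\ell$, contradicting Lemma \ref{lem:generator}. So the $\omega_j$ are linearly independent over $\Q$.

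Lemma \ref{lem:hadamard} now gives
$$L\le d\log d+2\log\Nm\fd\le d\log d+2er\log y.$$
The theorem follows from (\ref{eqn:y}) and $r\ll\log d$.
\end{proof}

\begin{remark}
Taking $e$ to be the exponent of $C_K$, so that $B=1$, Theorem \ref{thm:disc} gives $e\gg L/(d\,(\log d)\log 2L)$. For fixed $d$ this is the order of magnitude $\log\Delta/\log\log\Delta$ obtained under GRH in \cite{LO03}.
\end{remark}

\section{Arbitrary Degree}\label{sec:final}
It remains to eliminate $d$ between Theorems \ref{thm:degree} and \ref{thm:disc}.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Put $Y=\log(2BL)$, so that $Y\ge\log2$. We must show that $L^{1-\epsilon}\ll_\epsilon e^2Y$. This is clear when $e\ge L$, so assume $e<L$.

Both $\log d$ and $\log(2eL)$ are now $O(\log2L)$, and Theorem \ref{thm:disc} gives
$$L\ll e\,(\log2L)^2\,(Y+d).$$
By Theorem \ref{thm:degree} and $d\ll L$,
$$d=d^{\epsilon/2}\,d^{1-\epsilon/2}\ll_\epsilon L^{\epsilon/2}\,eY.$$
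Therefore $L\ll_\epsilon e^2\,Y\,L^{\epsilon/2}(\log2L)^2\ll_\epsilon e^2\,Y\,L^{\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le e\le L^{1/2-\epsilon}$. Theorem \ref{thm:index}, with $\epsilon/2$ in place of $\epsilon$, gives
$$\log(2BL)\ge c(\epsilon/2)\,L^{3\epsilon/2}.$$
Since $e\Cl_K$ maps onto $eC_K$, the proportion of classes in $\Cl_K$ killed by $e$ is
$$\frac1{|e\Cl_K|}\le\frac1B\le2L\exp\big(-c(\epsilon/2)L^{3\epsilon/2}\big).$$
Summing over $e$, the proportion of classes of order at most $L^{1/2-\epsilon}$ is at most
$$2L^{3/2}\exp\big(-c(\epsilon/2)L^{3\epsilon/2}\big).$$
This is less than $\exp(-L^\epsilon)$ once $\Delta$ is large in terms of $\epsilon$, which proves the second assertion.

In particular, the exponent of $\Cl_K$ exceeds $(\log\Delta)^{1/4}$ whenever $\Delta$ is larger than an absolute constant. So the CM fields with a given exponent have bounded discriminant. By the Hermite--Minkowski theorem there are only finitely many of them.
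\end{proof}

\end{document}
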